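\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{introtheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{unnumberedremark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\av}[1]{\langle #1\rangle}
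\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Breather recurrence under weak damping]{Breather recurrence and adiabatic invariants\\
for the weakly damped nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the Coppini--Grinevich--Santini recurrence law for the focusing cubic Schr\"odinger equation on a circle, with one unstable mode and a small linear loss or gain $\nu$. A generic small perturbation of the plane wave evolves into a train of Akhmediev breathers whose times, positions, and phases are given by elementary formulas. After a transient, loss displaces consecutive breathers by half a period and gain aligns them. The description holds in $H^1$, with error bounds, up to times of order $1/|\nu|$, and it includes the change of the background amplitude. The main tool is an exact identity: the drift of an action integral under damping is, apart from a scaling term, the time derivative of a Berry phase of the Bloch functions. For the defocusing equation, the same identity shows that the rescaled actions of every $L^2$ solution with loss are conserved up to $O(\nu)$ in $\ell^1$ for all positive times. No smallness or nonresonance condition is imposed on the datum, and the order of the error is optimal.
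\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

\subsection{Background and motivation}

The cubic nonlinear Schr\"odinger equation with linear loss or gain is
\begin{equation}\label{eq:nls}
 iu_t+u_{xx}+2\varsigma|u|^2u=-i\nu u,\qquad x\in\R/L\Z,\qquad\varsigma=\pm1.
\end{equation}
For $\nu=0$ it is integrable \cite{ZS}, and each solution has a fixed spectral curve. For $\nu\ne0$ the curve moves slowly. In the focusing case $\varsigma=1$, the plane wave is subject to the Benjamin--Feir instability \cite{BF}, and each unstable mode corresponds to a conjugate pair of nonreal nodes of its curve. Near such a node, a very small motion of the curve changes the dynamics at leading order. We determine this motion and its effect on the solution.

Suppose that the plane wave has amplitude one and that $\pi<L<2\pi$. The only unstable wave numbers are then $\pm k$, where $k=2\pi/L$, and their growth rate is $\sigma=k\sqrt{4-k^2}$. The corresponding homoclinic orbits are the Akhmediev breathers \cite{AK}. Grinevich--Santini \cite{GS1,GS2,GS3} found that, for $\nu=0$, a generic small perturbation produces a regular train of these breathers. They computed the delay and the displacement between consecutive breathers from two linear combinations $\alpha,\beta$ of the initial Fourier coefficients.

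Weak dissipation alters this pattern. In a water tank, Kimmoun et al.\ \cite{Kimmoun} observed consecutive breathers displaced by half a period, and they reproduced the effect numerically from \eqref{eq:nls}. Coppini--Grinevich--Santini \cite{CGS} explained it by the following law for the time $T_m$ and position $X_m$ of the $m$th breather:
\begin{equation}\label{eq:cgs}
 \sigma(T_{m+1}-T_m)\approx\log\frac{\sigma^4}{4|\alpha\beta-m\nu\sigma|},
 \qquad
 k(X_{m+1}-X_m)\approx\arg(\alpha\beta-m\nu\sigma).
\end{equation}
The displacement thus approaches $L/2$ for loss and $0$ for gain. The law agrees closely with numerical solutions. It has been used to locate the critical attenuations at which the recurrence changes type \cite{Vanderhaegen}, and the method has been carried over to other equations \cite{CS1,CS2}.

The derivation in \cite{CGS} is a leading-order calculation. It replaces the solution by an undamped breather during each passage and does not bound the resulting error. It also assumes $|\nu|t^2\ll1$, so that the background may be frozen; the slow change of the background is left there for later study. That change eventually matters, since loss removes the instability on the time scale $1/\nu$ \cite{Segur}. To our knowledge, \eqref{eq:cgs} has not been proved with control of the error, even for one recurrence. The closest rigorous work concerns the Floquet geometry of the instability and the persistence of individual homoclinic orbits under damping and forcing; see Ercolani--Forest--McLaughlin \cite{EFM}, Li--McLaughlin \cite{LM}, and Li--McLaughlin--Shatah--Wiggins \cite{LMSW}. More recently, Schneider--Thorin \cite{ST} justified Akhmediev breathers as modulations of wave packets in dispersive systems.

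In the defocusing case $\varsigma=-1$, the motion of the curve is a problem of averaging in infinitely many frequencies. Formal modulation equations for damped periodic waves are given in \cite{Kamchatnov}. For the Korteweg--de Vries equation, Kuksin--Piatnitski \cite{KP} justified averaging in the presence of noise. Huang \cite{Huang} treated deterministic smoothing perturbations, for initial data outside a set of small Gaussian measure, and asked about nonsmoothing perturbations such as linear damping. The exceptional set is there to avoid resonances. Adiabatic theorems for nonlinear Schr\"odinger equations, such as \cite{GG,Sparber}, concern bound states or weak nonlinearities.

In this paper we show that, for linear damping in \eqref{eq:nls}, the homological equation of averaging theory has an explicit solution without small divisors. The solution is a Berry phase. In the defocusing case it is single-valued and bounded, and averaging holds for every initial datum. In the focusing case it winds once along each breather. This winding produces the term $m\nu\sigma$ in \eqref{eq:cgs}, and it controls the solution through an unbounded number of recurrences.

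\subsection{Statement of the main results}

Write $\av{f}$ for the mean over a period, and put $\|f\|^2=\av{|f|^2}$ and $\|f\|_1^2=\|f\|^2+\|f_x\|^2$. The Fourier coefficients are $\hat f_n=\av{fe^{-inkx}}$, with $k=2\pi/L$.

First let $\varsigma=1$ and $\pi<L<2\pi$. For an amplitude $A$ near $1$, define $\phi=\phi(A)\in(0,\pi/2)$ and $\sigma=\sigma(A)$ by
\[
 k=2A\cos\phi,\qquad\sigma=2A^2\sin2\phi.
\]
The Akhmediev breather is the undamped solution
\begin{equation}\label{eq:breather}
 \cA_A(x,t)=Ae^{2iA^2t}\,
 \frac{\cosh(\sigma t+2i\phi)+\sin\phi\cos kx}{\cosh\sigma t-\sin\phi\cos kx}.
\end{equation}
By scaling and phase invariance, we normalize the datum $u_0\in H^1$ so that $\|u_0\|=1$ and $\av{u_0}>0$. Let $c_{\pm1}$ be its Fourier coefficients of index $\pm1$. With $\phi=\phi(1)$, set
\begin{equation}\label{eq:alpha-beta}
 \varepsilon=\|u_0-\av{u_0}\|_1,\qquad
 \alpha=e^{-i\phi}\overline{c_1}-e^{i\phi}c_{-1},\qquad
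 \beta=e^{i\phi}\overline{c_{-1}}-e^{-i\phi}c_1.
\end{equation}
The errors are measured by
\begin{equation}\label{eq:scales}
 \delta_m=(\varepsilon^2+m|\nu|)^{1/2},\qquad
 \ell_m=\log(1/\delta_m),\qquad
 \eta_m=\delta_m\ell_m+|\nu|\ell_{m-1}^2.
\end{equation}
Given times $0=s_0<s_1<\cdots$, put
\begin{equation}\label{eq:zm}
 A_m=e^{-\nu s_m},\qquad\sigma_m=\sigma(A_m),\qquad\phi_m=\phi(A_m),\qquad
 z_m=\frac{\alpha\beta}{\sigma_0}-\nu\sum_{j=0}^{m-1}A_j^{-2}.
\end{equation}

\begin{introtheorem}[Breather recurrence; Theorem~\ref{thm:recurrence} and Corollary~\ref{cor:locking}]
Fix $L\in(\pi,2\pi)$ and $\kappa>0$. There is $c>0$ with the following property. Let $\nu$ be a real constant, assume that
\begin{equation}\label{eq:smallness}
 0<\varepsilon\le c,\qquad 0<|\nu|\log^3(1/\varepsilon)\le c,\qquad|\alpha|\ge\kappa\varepsilon,
\end{equation}
and assume that $|\im(\alpha\beta)|\ge\kappa\varepsilon^2$ or $\varepsilon^2\le c|\nu|$. Then there are times $0=s_0<\cdots<s_N$ with $s_N>c/|\nu|$, and real parameters $T_m\in(s_{m-1},s_m)$, $X_m$, $\Theta_m$, such that
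\begin{equation}\label{eq:approximation}
 \sup_{s_{m-1}\le t\le s_m}
 \bigl\|u(t)-e^{i\Theta_m}\cA_{A_{m-1}}(\,\cdot-X_m,t-T_m)\bigr\|_1=O(\eta_m),
 \qquad1\le m\le N.
\end{equation}
The first breather has
\begin{equation}\label{eq:first}
 \sigma_0T_1=\log\frac{\sigma_0^2}{2|\alpha|},\qquad
 kX_1=\arg\alpha+\frac\pi2,\qquad\Theta_1=2T_1+2\phi_0.
\end{equation}
For $1\le m<N$,
\begin{equation}\label{eq:law}
 \begin{aligned}
 \sigma_m(T_{m+1}-T_m)&=\log\frac{\sigma_m^3}{4A_m^6|z_m|}+O(\eta_m),\\
 k(X_{m+1}-X_m)&=\arg z_m+O(\eta_m)\pmod{2\pi},\\
 \Theta_{m+1}-\Theta_m&=2A_m^2(T_{m+1}-T_m)+4\phi_m+O(\eta_m)\pmod{2\pi}.
 \end{aligned}
\end{equation}
The implied constants depend only on $L$ and $\kappa$.
\end{introtheorem}

Replacing every $A_j$ by $1$ in \eqref{eq:law} gives \eqref{eq:cgs}. The theorem covers times of order $1/|\nu|$, in place of $t\ll|\nu|^{-1/2}$. It also gives, modulo $L$,
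\begin{equation}\label{eq:locking}
 X_{m+1}-X_m=O\Bigl(\eta_m+\frac{\varepsilon^2}{m|\nu|}\Bigr)+
 \begin{cases}L/2,&\nu>0,\\0,&\nu<0.\end{cases}
\end{equation}

Now let $\varsigma=-1$ and let $L$ be arbitrary. The undamped equation has action variables $I_n(u)\ge0$, $n\in\Z$, defined on all of $L^2$ \cite{GK}. We normalize them so that the quadratic part of $I_n$ at zero is $|\hat u_n|^2$.

\begin{introtheorem}[Adiabatic invariance; Theorem~\ref{thm:adiabatic} and Corollary~\ref{cor:final}]
For every $R>0$ there is $C=C(R,L)$ such that, for every constant $\nu>0$, every $u_0\in L^2$ with $\|u_0\|\le R$, and every $t\ge0$,
\begin{align}
 \sum_{n\in\Z}\bigl|e^{2\nu t}I_n(u(t))-I_n(u_0)\bigr|&\le C\nu,\label{eq:intro-actions}\\
 \sum_{n\in\Z}\bigl|e^{2\nu t}|\hat u_n(t)|^2-I_n(u_0)\bigr|&\le C(\nu+e^{-\nu t}).\label{eq:intro-final}
\end{align}
\end{introtheorem}

Thus the rescaled power spectrum left by weak damping is the sequence of initial actions, up to $O(\nu)$. Theorem~\ref{thm:adiabatic} allows $\nu$ to depend on time, and so it also covers a slowly varying coupling constant.

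\begin{unnumberedremark}
The identity of Section~\ref{sec:identity} holds for every $L$. The recurrence theorem, like \eqref{eq:cgs}, is restricted to one unstable mode. It does not describe a passage with $|z_m|\ll\delta_m^2$, or the later disappearance of the instability.
\end{unnumberedremark}

\subsection{Outline of the paper}

Section~\ref{sec:identity} attaches an action and a Berry phase to a contour on the spectral curve and proves the identity relating them. Section~\ref{sec:recurrence} applies it to the cycle that vanishes at the unstable node. There we compute the action near the plane wave and the winding along a breather, estimate one excursion and one return, and deduce the recurrence theorem. Section~\ref{sec:adiabatic} bounds the Berry phases of all the gaps of the defocusing equation and proves adiabatic invariance.

\section{Spectral data and the damping identity}
\label{sec:identity}

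\subsection{Conventions and hypotheses}

In this section $\varsigma=\pm1$, $L$ is arbitrary, and $\nu$ is a real $C^1$ function of time. Put $\Lambda(t)=\int_0^t\nu$. The function $e^{\Lambda}u$ solves the undamped equation with coupling multiplied by $e^{-2\Lambda}$. Bourgain's $L^4$ estimate \cite{Bourgain} therefore gives global solutions in $L^2$, with continuous dependence on the datum and persistence of regularity. They satisfy $\|u(t)\|=e^{-\Lambda(t)}\|u_0\|$.

The Zakharov--Shabat pair is
\begin{equation}\label{eq:lax}
 \begin{gathered}
 J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
 Q=\begin{pmatrix}0&u\\-\varsigma\bar u&0\end{pmatrix},\\
 U=-i\lambda J+Q,\qquad V=-2i\lambda^2J+2\lambda Q+iJ(Q_x-Q^2).
 \end{gathered}
\end{equation}
The undamped equation is $U_t-V_x+[U,V]=0$. Let $M(\lambda,x)$ be the matrix taking $\psi(x)$ to $\psi(x+L)$ for solutions of $\psi_x=U\psi$, and set $\Delta=\frac12\tr M$. The matrix $M$ is periodic in $x$, entire in $\lambda$, and real analytic in $u\in L^2$. It is bounded on bounded sets, as are its derivatives in $(\lambda,u)$.

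For a function of $u$, let $\cX$ denote its derivative along the undamped equation, and let $\cD$ denote its derivative along the scaling $u\mapsto e^\tau u$. The derivative along \eqref{eq:nls} is $\cX-\nu\cD$. For smooth $u$,
\begin{equation}\label{eq:monodromy}
 M_x=[U,M],\qquad\cX M=[V,M],\qquad\cX\Delta=0.
\end{equation}

\begin{definition}\label{def:admissible}
Let $\gamma$ be a closed piecewise smooth contour in the $\lambda$-plane, equipped with a continuous nonvanishing branch $y$ of $\sqrt{\Delta^2-1}$. We call $\gamma$ \emph{admissible} for $u$ if the Floquet multiplier $\rho=\Delta+y$ has winding number zero along $\gamma$.
\end{definition}

Admissibility is an open condition on $u\in L^2$. On $\gamma$, define the Floquet exponent and the spectral projector of $M$ for the eigenvalue $\rho$ by
\begin{equation}\label{eq:projector}
 f=\frac1L\log\rho,\qquad\Pi=\frac12+\frac{M-\Delta}{2y}.
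\end{equation}
Variation of constants gives $\delta f=\av{\tr(\Pi\,\delta U)}$ for any variation of $U$. In particular,
\begin{equation}\label{eq:first-variation}
 f_\lambda=\av{\tr(\Pi U_\lambda)},\qquad\cD f=\av{\tr(\Pi Q)}.
\end{equation}
The \emph{action} of $\gamma$ is the Flaschka--McLaughlin integral \cite{FM}
\begin{equation}\label{eq:action}
 I=\frac1\pi\oint_\gamma\lambda f_\lambda\,d\lambda=-\frac1\pi\oint_\gamma f\,d\lambda.
\end{equation}
It depends only on $\Delta$, so $\cX I=0$.

\subsection{The Berry phase of a contour}

Fix $x$. Every complex line bundle over a circle is trivial. We may therefore write $\Pi=\psi\chi$ along $\gamma$, where the column $\psi$ and the row $\chi$ are single-valued and piecewise smooth, with $\chi\psi=1$. The Berry phase \cite{Berry} of this loop of projectors is
\begin{equation}\label{eq:berry}
 h(x)=\frac1{2\pi}\oint_\gamma\chi\,\psi_\lambda\,d\lambda\in\C/i\Z.
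\end{equation}
Multiplying $\psi$ by a nonvanishing function changes the integral by $i$ times its winding number, so $h$ is well defined.

\begin{lemma}\label{lem:berry-variation}
Suppose that a loop of rank-one projectors depends on a parameter $\tau$, with $\Pi_\tau=[Y,\Pi]$ for a matrix $Y(\lambda,\tau)$ that is single-valued on $\gamma$. Then
\[
 h_\tau=\frac1{2\pi}\oint_\gamma\tr(\Pi Y_\lambda)\,d\lambda.
\]
\end{lemma}

\begin{proof}
Transport the factorization by $\psi_\tau=Y\psi$ and $\chi_\tau=-\chi Y$. Then
$(\chi\psi_\lambda)_\tau=-\chi Y\psi_\lambda+\chi(Y\psi)_\lambda=\chi Y_\lambda\psi$.
\end{proof}

Taking $\tau=x$ and $Y=U$, we find from \eqref{eq:first-variation} that a continuous branch of $h$ satisfies
\begin{equation}\label{eq:x-winding}
 h(x+L)-h(x)=\frac1{2\pi}\oint_\gamma d\log\rho.
\end{equation}
For an admissible contour this vanishes, and we define
\[
 B(u)=\av{h}\in\C/i\Z.
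\]
Both $I$ and $B$ are invariant under translations and constant phase rotations of $u$. Any variation of a projector has the form $\delta\Pi=[Y,\Pi]$ with Kato's generator $Y=[\delta\Pi,\Pi]$ \cite{Kato}. Hence $B$ is a $C^1$ function of $u\in L^2$. For a fixed contour, its differential is bounded wherever $\|u\|$ and $\sup_\gamma|y|^{-1}$ are bounded.

\subsection{The damping identity}

Differentiating a Lax pair in $\lambda$ and pairing with Bloch functions is a standard step in Whitham theory \cite{FFM,Krichever}, where the result is averaged over the invariant torus. We keep the time derivative that this averaging removes.

\begin{proposition}[Damping identity]\label{prop:identity}
If $u$ is smooth and $\gamma$ is admissible, then
\begin{equation}\label{eq:homological}
 \cD I=2I-\cX B.
\end{equation}
Let $u(t)$ be an $L^2$ solution of \eqref{eq:nls} for which $\gamma$ remains admissible, and choose a branch of $B(u(t))$ that is continuous in time. Then
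\begin{equation}\label{eq:identity}
 \frac d{dt}\Bigl[e^{2\Lambda}(I-\nu B)\Bigr]
 =e^{2\Lambda}\bigl(\nu^2(\cD B-2B)-\dot\nu B\bigr).
\end{equation}
\end{proposition}

\begin{proof}
From \eqref{eq:lax}, $V_\lambda=4\lambda U_\lambda+2Q$. By \eqref{eq:monodromy}, $\cX\Pi=[V,\Pi]$. Lemma~\ref{lem:berry-variation}, together with \eqref{eq:first-variation} and the two expressions in \eqref{eq:action}, gives
\[
 \cX B=\frac1{2\pi}\oint_\gamma\av{\tr(\Pi V_\lambda)}\,d\lambda
 =\frac1{2\pi}\oint_\gamma(4\lambda f_\lambda+2\cD f)\,d\lambda=2I-\cD I.
\]
Along a smooth solution, $\dot I=-\nu\cD I$ and $\dot B=\cX B-\nu\cD B$. Thus
\[
 \dot I+2\nu I=\nu\dot B+\nu^2\cD B,
\]
which is \eqref{eq:identity}. The functions $I$, $B$, and $\cD B$ are continuous on $L^2$. The integrated form of \eqref{eq:identity} therefore extends to $L^2$ solutions by approximation of the datum.
\end{proof}

\section{Breather recurrence}
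\label{sec:recurrence}

Throughout this section $\varsigma=1$, $\pi<L<2\pi$, and $\nu$ is constant. Let $\cJ$ be a small compact interval centered at $1$ on which $A<k<2A$. Constants depend only on $L$ unless stated otherwise. We alternate between the neighborhood of the plane wave and the neighborhood of a breather, as in the matched asymptotics of \cite{GS2,CGS} and the separatrix maps of classical mechanics \cite{Chirikov}.

\subsection{Coordinates near the plane wave}

For $u$ with $\av u\ne0$ and $A=\|u\|\in\cJ$, write
\[
 u=e^{i\theta}\bigl(\sqrt{A^2-\|w\|^2}+w\bigr),\qquad\av w=0.
\]
Define $a,b\in\C$ by
\begin{equation}\label{eq:coordinates}
 w=2A\sin2\phi\,\bigl(e^{i\phi}\re(\bar ae^{ikx})+e^{-i\phi}\re(be^{ikx})\bigr)+w^\perp,
\end{equation}
where $\phi=\phi(A)$ and $w^\perp$ contains only Fourier modes with $|n|\ge2$. If $\alpha(w),\beta(w)$ are formed from the coefficients of $w$ as in \eqref{eq:alpha-beta}, with this $\phi$, then
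\begin{equation}\label{eq:ab}
 \alpha(w)=-2iA\sin^2(2\phi)\,a,\qquad\beta(w)=2iA\sin^2(2\phi)\,b.
\end{equation}
We also use the energy relative to the plane wave of the same mass,
\[
 E=\av{|u_x|^2-|u|^4}+\|u\|^4.
\]
Since $\cX E=0$ and $\cD E=4E-2\|u_x\|^2$, every $H^1$ solution satisfies
\begin{equation}\label{eq:energy-law}
 \frac d{dt}\bigl(e^{4\nu t}E\bigr)=2\nu e^{4\nu t}\|u_x\|^2.
\end{equation}

\begin{lemma}\label{lem:local}
There is $r_0>0$ such that, for $A\in\cJ$ and $\|w\|_1\le r_0$, equation \eqref{eq:nls} takes the form
\begin{equation}\label{eq:reduced}
 \dot A=-\nu A,\qquad\dot\theta=2A^2+\Omega_A(w),\qquad
 w_t=\cL_Aw-\nu w+\cN_A(w),
\end{equation}
where $\cL_Aw=iw_{xx}+2iA^2(w+\bar w)$. The maps $\Omega$ and $\cN$, with values in $\R$ and $H^1$, are smooth in $(A,w)$ with bounded derivatives and are $O(\|w\|_1^2)$. The group $e^{t\cL_A}$ multiplies $a$ by $e^{\sigma t}$, multiplies $b$ by $e^{-\sigma t}$, and is uniformly bounded in $H^1$ on the component $w^\perp$. Moreover,
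\begin{equation}\label{eq:coercivity}
 |E|\le C\|w\|_1^2,\qquad\|w\|_1\le C\bigl(|a|+|b|+|E|^{1/2}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $Z=e^{-i\theta}u$, so that $Z_t+i\dot\theta Z=iw_{xx}+2i|Z|^2Z-\nu Z$. The imaginary part of the mean gives $\dot\theta\av Z=2\re\av{|Z|^2Z}$, which is the equation for $\theta$. The mean-free part gives the equation for $w$. Smoothness follows because $H^1$ is an algebra. The action of $\cL_A$ on the first two terms of \eqref{eq:coordinates} follows by substitution, using $k=2A\cos\phi$.

The linear group preserves $E_2(w)=\|w_x\|^2-4A^2\|\re w\|^2$, and
\[
 E_2(w^\perp)\ge(1-A^2/k^2)\|w^\perp_x\|^2.
\]
This proves boundedness on $w^\perp$. Finally,
\[
 E=\|w_x\|^2-\av{(|u|^2-A^2)^2}=E_2(w^\perp)+O(|a|^2+|b|^2+\|w\|_1^3).
\]
For small $r_0$, this gives \eqref{eq:coercivity}.
\end{proof}

The time reversal $u(x,t)\mapsto\bar u(x,-t)$ changes the sign of $\nu$, sends $(\theta,a,b)$ to $(-\theta,\bar b,\bar a)$, and fixes $\cA_A$. We call $v=e^{i\Theta}\cA_A(x-X,t-T)$ the breather with parameters $(A,T,X,\Theta)$. In terms of $\zeta=e^{\sigma(t-T)+ikX}$,
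\[
 v=Ae^{i(\Theta+2A^2(t-T)-2\phi)}\,
 \frac{1+2e^{2i\phi}\sin\phi\,\re(\bar\zeta e^{ikx})+e^{4i\phi}|\zeta|^2}
 {1-2\sin\phi\,\re(\bar\zeta e^{ikx})+|\zeta|^2}.
\]
Conservation of mass gives $\|v\|=A$. Near $\zeta=0$, the coordinate $w$ of $v$ is smooth in $(A,\zeta)$, and
\begin{equation}\label{eq:incoming}
 (a,b,w^\perp,\theta)=\bigl(\zeta,\,0,\,0,\,\Theta+2A^2(t-T)-2\phi\bigr)+O(|\zeta|^2).
\end{equation}
By time reversal, $w$ is smooth in $(A,\zeta^{-1})$ near $\zeta=\infty$, and
\begin{equation}\label{eq:outgoing}
 (a,b,w^\perp,\theta)=\bigl(0,\,\zeta^{-1},\,0,\,\Theta+2A^2(t-T)+2\phi\bigr)+O(|\zeta|^{-2}).
\end{equation}
The breather is nonconstant in $x$ at every finite time. Hence
\begin{equation}\label{eq:gradient}
 C^{-1}e^{-\sigma|t-T|}\le\|v_x(t)\|\le Ce^{-\sigma|t-T|}.
\end{equation}

\subsection{The vanishing cycle}

For the constant potential $u=A$, the matrix $U_0$ has eigenvalues $\pm i\mu$, where $\mu^2=\lambda^2+A^2$, and $\Delta=\cos L\mu$. The spectral curve $y^2=-\sin^2L\mu$ has a node at
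\[
 \lambda_*=iA\sin\phi,\qquad\mu(\lambda_*)=k/2.
\]
The eigenvectors of $U_0(\lambda_*)$ for the eigenvalues $\pm ik/2$ are
\[
 p_+=(1,ie^{i\phi})^{\mathsf T},\qquad p_-=(1,-ie^{-i\phi})^{\mathsf T}.
\]
Choose a small closed disc $\mathbb D$ in the upper half-plane, centered at $i\sin\phi(1)$. After shrinking $\cJ$, the function $\mu$ is holomorphic and nonzero on $\mathbb D$ for every $A\in\cJ$, and the only zero of $\sin L\mu$ in $\mathbb D$ is the interior point $\lambda_*$. Take $\gamma=\partial\mathbb D$, oriented counterclockwise, with $y=i\sin L\mu$. Then $f=i\mu$, and the projector $\Pi_0=\frac12(1+U_0/(i\mu))$ is holomorphic on $\mathbb D$.

Let $\cO$ be the set of $u\in L^2$ with $\|u\|<2$ whose discriminant differs on $\gamma$ from that of the constant $1$ by less than $c_1$. Fix $c_1$ so small that $\gamma$, with the nearby branch of $y$, is admissible on $\cO$ and $|y|$ is bounded below. Then $dB$ is bounded on $\cO$. Shrink $\cJ$ again so that the constants $A\in\cJ$ satisfy the defining inequality with $c_1/2$. Along a solution, $\dot\Delta=-\nu\cD\Delta=O(|\nu|)$ on $\gamma$. Consequently
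\begin{equation}\label{eq:stay}
 u(t)\in\cO\quad\text{and}\quad A(t)\in\cJ
 \qquad\text{as long as $\varepsilon+|\nu|t$ is sufficiently small.}
\end{equation}

\begin{proposition}[The action near the node]\label{prop:node}
After decreasing $r_0$, for $A\in\cJ$ and $\|w\|_1\le r_0$ we have
\begin{equation}\label{eq:node}
 I=\frac{iA^2}{\sigma}\,\alpha(w)\beta(w)+O(\|w\|^3)
 =\frac{i\sigma^3}{4A^4}\,ab+O(\|w\|^3).
\end{equation}
On the same set, $B$ has a single-valued branch $B_0=O(\|w\|)$.
\end{proposition}

\begin{proof}
The factorization of $\Pi_0$ can be chosen holomorphic on $\mathbb D$. Thus $B=0$ on the plane waves, and the bound on $dB$ gives the last assertion.

For \eqref{eq:node}, we may assume that $\theta=0$. For $\lambda\in\gamma$, the number $i\mu$ is a simple eigenvalue of $U_0-\partial_x$ on periodic functions, and $f$ is its perturbation. Put $c_n=\hat w_n$ and
\[
 W_n=\begin{pmatrix}0&c_n\\-\overline{c_{-n}}&0\end{pmatrix}.
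\]
The mean of $u-A$ is $O(\|w\|^2)$. Second-order perturbation theory therefore gives, uniformly on $\gamma$,
\[
 f=i\mu+\av{\tr\Pi_0(U-U_0)}
 +\sum_{n\ne0}\tr\bigl(\Pi_0W_{-n}(i\mu+ink-U_0)^{-1}W_n\bigr)+O(\|w\|^3).
\]
The displayed terms extend holomorphically to $\mathbb D$, except for the term $n=-1$. Its singular part comes from $(1-\Pi_0)/(2i\mu-ik)$, and the derivative of $2i\mu$ at $\lambda_*$ is $-2\tan\phi$. By \eqref{eq:action},
\[
 I=i\cot\phi\;(p_+^*W_1p_-)(p_-^*W_{-1}p_+)+O(\|w\|^3),
\]
where $p_\pm^*$ is the basis of rows dual to $p_\pm$. With $d=\det(p_+,p_-)=-2i\cos\phi$, we have $p_+^*=(-ie^{-i\phi},-1)/d$ and $p_-^*=(-ie^{i\phi},1)/d$. Hence
\[
 p_+^*W_1p_-=\frac{e^{-i\phi}\beta(w)}d,\qquad
 p_-^*W_{-1}p_+=-\frac{e^{i\phi}\alpha(w)}d.
\]
The leading term of $I$ is thus $i\alpha(w)\beta(w)/(2\sin2\phi)$. Now use $\sigma=2A^2\sin2\phi$ and \eqref{eq:ab}.
\end{proof}

\begin{proposition}[Winding along a breather]\label{prop:winding}
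A breather $v$ of amplitude $A\in\cJ$ has the same discriminant as the constant $A$. There is a continuous branch of $B(v(t))$ that is bounded uniformly in all parameters, tends to $0$ as $t\to-\infty$, and tends to $-i$ as $t\to+\infty$.
\end{proposition}

\begin{proof}
It suffices to consider $e^{-2iA^2t}\cA_A$. We use the classical Darboux transformation \cite{MS,LM}. If $\xi$ is a nonzero solution of $\xi_x=U(\lambda_*)\xi$ for the potential $u$, set
\[
 P=\frac{\xi\xi^\dagger}{|\xi|^2},\qquad
 D(\lambda)=1-P+\frac{\lambda-\lambda_*}{\lambda-\bar\lambda_*}P.
\]
Then $D$ carries solutions of $\psi_x=U\psi$ for $u$ to solutions for the potential $u+4(\im\lambda_*)P_{12}$. Take $u=A$ and
\[
 \xi=e^{(ikx-\sigma t)/2}p_++ie^{i\phi}e^{-(ikx-\sigma t)/2}p_-.
\]
Then
\[
 |\xi|^2=4(\cosh\sigma t-\sin\phi\cos kx),\qquad
 \xi_1\bar\xi_2=2i\sinh(\sigma t+i\phi)+2\cos kx.
\]
Since $\cosh\sigma t+2i\sin\phi\sinh(\sigma t+i\phi)=\cosh(\sigma t+2i\phi)$, the new potential is $e^{-2iA^2t}\cA_A$. The projector $P$ is periodic in $x$, so the monodromy is conjugated by $D$ and $\Delta$ is unchanged.

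Write $\Pi_0=\psi_0\chi_0$ holomorphically on $\mathbb D$, and use $\psi=D\psi_0$ and $\chi=\chi_0D^{-1}$ in \eqref{eq:berry}. We have
\[
 D^{-1}D_\lambda=\Bigl(\frac1{\lambda-\lambda_*}-\frac1{\lambda-\bar\lambda_*}\Bigr)P,
\]
so the residue theorem gives $h=i\tr(\Pi_0(\lambda_*)P)$. This expression is bounded. The line spanned by $\xi$ tends, uniformly in $x$, to that of $p_+$ as $t\to-\infty$ and to that of $p_-$ as $t\to+\infty$. Thus $h$ passes from $i$ to $0$, and $\av h-i$ is the required branch.
\end{proof}

\subsection{Shadowing one breather}

\begin{lemma}\label{lem:shadowing}
For $K,R\ge1$ there are $c',C'>0$ with the following property. Let $u$ be an $H^1$ solution, and suppose that $A=A(s)$ lies in the middle half of $\cJ$. Suppose also that, for some $0<\delta\le c'$,
\[
 \|w(s)\|_1\le K\delta,\qquad
 \eta:=\delta\ell+|\nu|\ell^2\le c',\qquad\ell=\log(1/\delta).
\]
\begin{enumerate}
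\item[(i)] If $|a(s)|\ge\delta/K$, let $v$ be the breather of amplitude $A$ with
\[
 e^{\sigma(s-T)+ikX}=a(s),\qquad\Theta=\theta(s)-2A^2(s-T)+2\phi.
\]
Then $\|u-v\|_1\le C'\eta$ on $[s,T+R]$.
\item[(ii)] If $|b(s)|\ge\delta/K$, let $v$ be the breather of amplitude $A$ with
\[
 e^{-\sigma(s-T)-ikX}=b(s),\qquad\Theta=\theta(s)-2A^2(s-T)-2\phi.
\]
Then $\|u-v\|_1\le C'\eta$ on $[T-R,s]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) follows from (i) by time reversal. In the proof of (i), constants may depend on $K$ and $R$. We have $T-s\le C\ell$, and hence $|A(t)-A|\le C|\nu|\ell$ on $[s,T+R]$. Put $g(t)=e^{\sigma(t-T)}$, so that $\delta\le Kg(t)$ for $t\ge s$.

Let $W$ be the $w$-coordinate of $v$ and put $d=w-W$. By \eqref{eq:incoming}, $\|W\|_1\le Cg$ while $g$ is small. At time $s$, the function $d$ is $O(\delta)$ and its $a$-component is $O(\delta^2)$. Lemma~\ref{lem:local} gives a constant $C_1=C_1(K)$ such that
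\[
 \|e^{(t-s)\cL_A}d(s)\|_1\le C_1\delta,\qquad s\le t\le T.
\]
Choose $R_1=R_1(K)$ so large that the inequality
\begin{equation}\label{eq:shadow-bootstrap}
 \|d(t)\|_1\le(C_1K+1)g(t)
\end{equation}
implies $\|w\|_1,\|W\|_1<r_0$ for $t\le T-R_1$. Consider the maximal subinterval of $[s,T-R_1]$ starting at $s$ on which \eqref{eq:shadow-bootstrap} holds. There, \eqref{eq:reduced} gives
\[
 d_t=\cL_Ad+F,\qquad\|F\|_1\le Cg\,(\|d\|_1+|\nu|\ell).
\]
For $t\ge\tau$, the norm of $e^{(t-\tau)\cL_A}$ is at most $Cg(t)/g(\tau)$. Duhamel's formula yields
\[
 \|d(t)\|_1\le C_1\delta+Cg(t)G(t),\qquad
 G(t)=\int_s^t(\|d\|_1+|\nu|\ell)\,d\tau.
\]
Thus $\dot G\le C(\delta+|\nu|\ell)+CgG$. Since $\int_{-\infty}^Tg=1/\sigma$, Gronwall's inequality gives $G\le C\eta$. Therefore
\[
 \|d\|_1\le C_1\delta+C\eta g\le(C_1K+C\eta)g.
\]
For small $\eta$ this improves \eqref{eq:shadow-bootstrap}. The estimate consequently holds on all of $[s,T-R_1]$, where it gives $\|d\|_1\le C\eta$.

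The phases $\theta$ of $u$ and $v$ differ by $O(\delta^2)$ at time $s$. Their derivatives differ by $O(|\nu|\ell+g\|d\|_1)$, whose integral is $O(\eta)$. Hence $\|u-v\|_1\le C\eta$ on $[s,T-R_1]$. The remaining interval has bounded length. On it, apply Duhamel's formula and Gronwall's inequality in $H^1$ directly to $u-v$, treating $\nu u$ as a forcing term.
\end{proof}

\subsection{Return to the plane wave}

The estimate of Lemma~\ref{lem:shadowing} deteriorates exponentially after the peak. To follow the solution back to the plane wave, we use the energy and the action. Assume \eqref{eq:smallness}. We construct times $s_m\ge m$ satisfying
\begin{equation}\label{eq:induction}
 \begin{gathered}
 \|w(s_m)\|_1\le K\delta_m,\qquad|a(s_m)|\ge\delta_m/K,\\
 |e^{4\nu s_m}E(s_m)|\le C_E\delta_m^2,\qquad
 |e^{2\nu s_m}I(s_m)-iz_m|\le C_I\delta_m^3.
 \end{gathered}
\end{equation}
For $m=0$, these inequalities follow from \eqref{eq:ab}, \eqref{eq:coercivity}, and \eqref{eq:node}, provided that $K,C_E,C_I$ are large enough. Given $s_{m-1}$, let $v_m$ be the breather attached to this time by Lemma~\ref{lem:shadowing}(i). Denote its parameters by $(A_{m-1},T_m,X_m,\Theta_m)$.

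\begin{proposition}\label{prop:return}
The constants $C_E,K,C_I$ and small constants $r,c$ can be chosen, depending only on $L$ and $\kappa$, so that the following holds. Suppose that \eqref{eq:induction} holds with index $m-1$, and that
\[
 s_{m-1}\ge m-1,\qquad|\nu|s_{m-1}\le c,\qquad|z_m|\ge\kappa\delta_m^2.
\]
Put $t_m=T_m+\sigma_{m-1}^{-1}\log(1/r)$. Then there is $s_m>t_m$, with $1\le s_m-s_{m-1}\le C\ell_{m-1}$, for which \eqref{eq:induction} holds and $|a(s_m)|=|b(s_m)|$. Moreover,
\[
 \|u-v_m\|_1\le C\eta_m\ \text{ on }[s_{m-1},t_m],\qquad
 \|w\|_1\le\sqrt r\ \text{ on }[t_m,s_m].
\]
Here $C=C(L,\kappa)$, and $r$ may be taken smaller than any prescribed positive number depending on $L$.
\end{proposition}

\begin{proof}
The constants are chosen in the order $C_E,K,r,C_I,c$. Write $o(1)$ for a quantity tending to zero with $c$, uniformly in $m$, once the other constants are fixed. Since $(m-1)|\nu|\le c$ and $|\nu|\ell_0^3\le c$, we have $\delta_m=o(1)$ and $\eta_m=o(1)$. All times considered below satisfy $t-s_{m-1}\le2\ell_0^2$. Thus $|\nu|t=o(1)$, and \eqref{eq:stay} applies.

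\smallskip\noindent\emph{The excursion.}
Lemma~\ref{lem:shadowing}(i) gives $\|u-v_m\|_1\le C'\eta$ on $[s_{m-1},t_m]$, with
\[
 \eta=\delta_{m-1}\ell_{m-1}+|\nu|\ell_{m-1}^2\le\eta_m.
\]
This interval has length at least $1$ and at most $C\ell_{m-1}$, and $\eta^2\ell_{m-1}=o(1)$. By \eqref{eq:gradient},
\begin{equation}\label{eq:excursion-gradient}
 \int_{s_{m-1}}^{t_m}\|u_x\|^2\,dt\le C_0,
\end{equation}
where $C_0$ depends only on $L$. For small $r$, \eqref{eq:outgoing} gives
\[
 |a|\le r/4,\qquad r/2\le|b|\le2r,\qquad\|w\|_1\le Cr
 \qquad\text{at }t=t_m.
\]

Follow the branch of $B(u(t))$ that equals $B_0$ at $s_{m-1}$. The segment from $u(t)$ to $v_m(t)$ lies in $\cO$, where $dB$ is bounded. This branch therefore differs by $o(1)$ from the branch of Proposition~\ref{prop:winding} throughout $[s_{m-1},t_m]$. Distinct branches differ by nonzero elements of $i\Z$. Hence our branch is bounded and equals $B_0-i$ at $t_m$.

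\smallskip\noindent\emph{The return.}
Let $[t_m,s_m]$ be the maximal interval on which
\begin{equation}\label{eq:return-bootstrap}
 |a|\le|b|,\qquad\|w\|_1\le\sqrt r,\qquad
 \int_{t_m}^t\|u_x\|^2\,d\tau\le1,\qquad t-t_m\le\ell_m^2.
\end{equation}
Take $C_E\ge4(C_0+1)$. On this interval, \eqref{eq:energy-law} and \eqref{eq:excursion-gradient} give
\begin{equation}\label{eq:return-energy}
 |e^{4\nu t}E(t)|\le C_E\delta_{m-1}^2+4(C_0+1)|\nu|\le C_E\delta_m^2.
\end{equation}
Our branch of $B$ remains equal to $B_0-i$. Integrate \eqref{eq:identity} from $s_{m-1}$ to $t$, and use $z_m=z_{m-1}-\nu e^{2\nu s_{m-1}}$. Since $B$ and $\cD B$ are bounded and $B_0=O(\|w\|)$, we obtain
\begin{equation}\label{eq:return-action}
 |e^{2\nu t}I(t)-iz_m|
 \le C_I\delta_{m-1}^3+C|\nu|\bigl(\|w(t)\|_1+K\delta_{m-1}+|\nu|(t-s_{m-1})\bigr),
\end{equation}
with $C=C(L)$. The right side is at most $(C\sqrt r+o(1))\delta_m^2$. We also have $\kappa\delta_m^2\le|z_m|\le C\delta_m^2$. For small $r$, it follows that
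\begin{equation}\label{eq:two-sided}
 \tfrac14\kappa\delta_m^2\le|I(t)|\le C\delta_m^2.
\end{equation}

By \eqref{eq:coercivity} and \eqref{eq:return-energy}, $\|w\|_1\le C(|b|+\delta_m)$. Proposition~\ref{prop:node} then gives
\[
 \tfrac14\kappa\delta_m^2\le C|b|^2+C(|b|+\delta_m)^3.
\]
Since $\delta_m=o(1)$, there is $K_1$, depending only on $L$ and $\kappa$, such that
\begin{equation}\label{eq:lower-b}
 |b|\ge\delta_m/K_1,\qquad\|w\|_1\le K_1|b|.
\end{equation}
The coordinate $b$ is a real-linear function of $w$ that depends smoothly on $A$. Thus \eqref{eq:reduced} gives $\dot b=-\sigma(A(t))b+O(\|w\|_1^2+|\nu|\|w\|_1)$, and
\[
 |\dot b/b+\sigma(A(t))|\le CK_1(\sqrt r+|\nu|).
\]
Put $\sigma_-=\frac12\min_{\cJ}\sigma$. For small $r$ and $c$, we conclude that
\[
 |b(t)|\le2re^{-\sigma_-(t-t_m)},\qquad
 \|w(t)\|_1\le2K_1re^{-\sigma_-(t-t_m)}.
\]
The lower bound in \eqref{eq:lower-b} now gives $t-t_m\le C\ell_m$. After a further decrease of $r$ and $c$, the last three inequalities in \eqref{eq:return-bootstrap} are strict at $s_m$. Maximality forces $|a(s_m)|=|b(s_m)|$.

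\smallskip\noindent\emph{The inequalities at $s_m$.}
At this time, \eqref{eq:node}, \eqref{eq:two-sided}, and \eqref{eq:lower-b} give $|b|^2\le C\delta_m^2+CK_1^3|b|^3$. Since $|b|\le2r$, the last term can be absorbed, and $|b|\le C\delta_m$. Together with \eqref{eq:lower-b}, this proves the first two inequalities of \eqref{eq:induction} with a constant $K$ that is independent of $r$. The third is \eqref{eq:return-energy}.

Finally, $\ell_{m-1}\le\ell_0\le|\nu|^{-1/3}$, so $|\nu|(s_m-s_{m-1})\le C|\nu|^{2/3}\le C\delta_m$. At $t=s_m$, the right side of \eqref{eq:return-action} is therefore at most $C_I\delta_{m-1}^3+C_2|\nu|\delta_m$, with $C_2$ independent of $C_I$. For $C_I\ge C_2$, this is at most $C_I(\delta_{m-1}^2+|\nu|)\delta_m=C_I\delta_m^3$.
\end{proof}

\subsection{The recurrence theorem}

\begin{theorem}[Breather recurrence]\label{thm:recurrence}
Fix $L\in(\pi,2\pi)$ and $\kappa>0$. There is $c>0$ such that the following holds under \eqref{eq:smallness}. There are times $0=s_0<\cdots<s_N$, and parameters $T_m\in(s_{m-1},s_m)$, $X_m$, $\Theta_m$, satisfying \eqref{eq:approximation}, \eqref{eq:first}, and \eqref{eq:law}, with constants depending only on $L$ and $\kappa$. The index $N\ge0$ is the first one for which
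\begin{equation}\label{eq:stopping}
 |\nu|s_N>c\qquad\text{or}\qquad|z_{N+1}|<\kappa\delta_{N+1}^2.
\end{equation}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:return} until \eqref{eq:stopping} occurs. The number of steps is finite because $s_m\ge m$. By \eqref{eq:ab}, $a(0)=2i\alpha/\sigma_0^2$. Since $\theta(0)=0$, the definition of $v_1$ gives \eqref{eq:first}.

Fix $1\le m\le N$. Since $|b(s_m)|=|a(s_m)|$, Lemma~\ref{lem:shadowing}(ii) applies at $s_m$. It gives a breather $\tilde v$, with parameters $(A_m,\tilde T,\tilde X,\tilde\Theta)$, such that $\|u-\tilde v\|_1=O(\eta_m)$ on $[\tilde T,s_m]$. By \eqref{eq:gradient}, $\|u_x(\tilde T)\|$ is bounded below in terms of $L$. On $[t_m,s_m]$, however, $\|u_x\|\le\sqrt r$. For small $r$ we therefore have $\tilde T<t_m$, and
\[
 \|v_m(t_m)-\tilde v(t_m)\|_1=O(\eta_m).
\]

At time $t_m$, the variable $\zeta^{-1}$ of $v_m$ has modulus $r$. That of $\tilde v$ is $O(r)$, by \eqref{eq:gradient} and $\tilde T<t_m$. By \eqref{eq:outgoing}, the map $\zeta^{-1}\mapsto b$ is a diffeomorphism near zero, depending smoothly on $A$. Since $|A_m-A_{m-1}|\le C|\nu|\ell_{m-1}$, the two values of $\zeta^{-1}$ differ by $O(\eta_m)$. The number $r$ is fixed, so their logarithms also differ by $O(\eta_m)$. Comparing these logarithms and then the phases $\theta$, we find
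\begin{equation}\label{eq:matching}
 \tilde T=T_m+O(\eta_m),\qquad\tilde X=X_m+O(\eta_m),\qquad
 \tilde\Theta=\Theta_m+O(\eta_m),
\end{equation}
with the last two identities taken modulo $L$ and $2\pi$. In $H^1$, the derivatives of a breather with respect to $T,X,\Theta$ are bounded, and its derivative with respect to $A$ is $O(1+|t-T|)$. On $[t_m,s_m]$, it follows that
\[
 \|v_m-\tilde v\|_1=O(\eta_m+|\nu|\ell_{m-1}^2)=O(\eta_m).
\]
Together with Proposition~\ref{prop:return}, this proves \eqref{eq:approximation}.

Now let $m<N$. Both $v_{m+1}$ and $\tilde v$ are defined from the coordinates of $u(s_m)$. Their definitions give
\[
 \begin{gathered}
 a(s_m)b(s_m)=\exp\bigl(-\sigma_m(T_{m+1}-\tilde T)+ik(X_{m+1}-\tilde X)\bigr),\\
 \Theta_{m+1}-\tilde\Theta=2A_m^2(T_{m+1}-\tilde T)+4\phi_m.
 \end{gathered}
\]
On the other hand, \eqref{eq:node}, \eqref{eq:induction}, and $|z_m|\ge\kappa\delta_m^2$ give
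\[
 a(s_m)b(s_m)=\frac{4A_m^6z_m}{\sigma_m^3}\bigl(1+O(\delta_m)\bigr).
\]
Taking logarithms and using \eqref{eq:matching} proves \eqref{eq:law}.
\end{proof}

The theorem allows a real sequence $z_m$ to change sign, provided that no term is too close to zero. It therefore includes the switch from aligned to displaced breathers described in \cite{CGS,Vanderhaegen}, when $\nu$ is comparable to $\varepsilon^2$ and stays away from its critical values.

\begin{corollary}[Locking of the displacement]\label{cor:locking}
Suppose in addition that $|\im(\alpha\beta)|\ge\kappa\varepsilon^2$ or $\varepsilon^2\le c|\nu|$. After decreasing $c$, the conclusions \eqref{eq:approximation}--\eqref{eq:law} hold with $s_N>c/|\nu|$, and the displacements satisfy \eqref{eq:locking}.
\end{corollary}

\begin{proof}
Throughout the construction $\frac12\le A_j^{-2}\le2$, and $|\alpha\beta|\le C\varepsilon^2$. Hence
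\[
 |z_m|\ge\max\bigl\{|\im(\alpha\beta)|/\sigma_0,\ \tfrac12m|\nu|-C\varepsilon^2\bigr\}.
\]
Under either hypothesis, this is at least $\kappa'\delta_m^2$ for every $m\ge1$, where $\kappa'\in(0,\kappa]$ depends only on $L$ and $\kappa$. Apply Theorem~\ref{thm:recurrence} with $\kappa'$. The second alternative in \eqref{eq:stopping} cannot occur. Finally, \eqref{eq:zm} gives $\arg z_m=\arg(-\nu)+O(\varepsilon^2/(m|\nu|))$, which proves \eqref{eq:locking}.
\end{proof}

\section{Adiabatic invariants of the defocusing equation}
\label{sec:adiabatic}

\subsection{The gaps and their actions}

Let $\varsigma=-1$, with $L$ arbitrary. We use the following facts from Gr\'ebert--Kappeler \cite{GK}, written in our normalization. For $u\in L^2$, the function $\Delta$ is real entire and the zeros of $\Delta^2-1$ are real. The set $\{\lambda\in\R:|\Delta|\ge1\}$ is a union of disjoint compact intervals $G_n$, $n\in\Z$, which may be points and which depend continuously on $u$. Exactly one zero of $\Delta$ lies between consecutive intervals. We label the intervals so that $G_n=\{-\pi n/L\}$ at $u=0$. On $\C\setminus\bigcup_nG_n$ there is a holomorphic branch of $y$ for which $|\rho|-1$ has the sign of $\im\lambda$. At $u=0$ it is $-i\sin L\lambda$.

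The action $I_n$ is the integral \eqref{eq:action} over a counterclockwise contour around $G_n$. One has $\sum_nI_n=\|u\|^2$. Moreover, $I_n$ is the squared modulus of the $n$th component of the Birkhoff map. This map is real analytic from $L^2$ to $\ell^2$, vanishes at zero, and has the Fourier transform as its differential there, up to constant phases. Consequently
\begin{equation}\label{eq:birkhoff}
 \sum_n\bigl|I_n(u)-|\hat u_n|^2\bigr|\le C\|u\|^3.
\end{equation}

\begin{lemma}\label{lem:gauge}
On $\C\setminus\bigcup_nG_n$ we have $|\Pi_{11}|\ge\frac12$. A contour $\gamma_n$ around $G_n$ is admissible, and its Berry phase has the single-valued branch
\begin{equation}\label{eq:Bn}
 B_n(u)=\frac1{2\pi}\oint_{\gamma_n}
 \Bigl\langle\Pi_{12}\,\partial_\lambda\frac{\Pi_{21}}{\Pi_{11}}\Bigr\rangle\,d\lambda,
 \qquad u\in L^2,
\end{equation}
which is independent of the choice of $\gamma_n$.
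\end{lemma}

\begin{proof}
Since $Q$ is Hermitian and anticommutes with $J$, solutions of $\psi_x=U\psi$ satisfy $(\psi^\dagger J\psi)_x=2\im\lambda\,|\psi|^2$. For a solution with multiplier $\rho^{\pm1}$, this gives
\[
 (|\rho|^{\pm2}-1)\,\psi^\dagger J\psi(x)=2\im\lambda\int_x^{x+L}|\psi|^2.
\]
For nonreal $\lambda$, the image and kernel of $\Pi$ are therefore spanned by vectors $(1,m_+)^{\mathsf T}$ and $(m_-,1)^{\mathsf T}$ with $|m_\pm|<1$. Thus $\Pi_{11}=(1-m_+m_-)^{-1}$ has modulus at least $\frac12$. The bound extends by continuity to real $\lambda$ outside the gaps.

Use $\psi=(1,\Pi_{21}/\Pi_{11})^{\mathsf T}$ and $\chi=(\Pi_{11},\Pi_{12})$ in \eqref{eq:berry}. The resulting branch of $h$ is periodic in $x$, so \eqref{eq:x-winding} proves admissibility. Its mean is \eqref{eq:Bn}. The integrand is holomorphic outside the gaps, which gives independence of the contour.
\end{proof}

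\subsection{Summability of the Berry phases}

\begin{proposition}\label{prop:summability}
For $\|u\|\le R$,
\begin{equation}\label{eq:summability}
 \sum_n|B_n|\le C_R\|u\|^2,\qquad
 \sum_n|\cD B_n-2B_n|\le C_R\|u\|^4,
\end{equation}
where $C_R$ depends only on $R$ and $L$.
\end{proposition}

\begin{proof}
We first note the Paley--Wiener representation
\begin{equation}\label{eq:paley-wiener}
 M(\lambda,x)-e^{-i\lambda LJ}=\int_{-L}^LS(\xi)e^{i\lambda\xi}\,d\xi,
 \qquad\|S\|_{L^2}\le C_R\|u\|,
\end{equation}
which is uniform in $x$. Indeed, an entry of the $j$th term of the Dyson series is an integral over $x<x_1<\cdots<x_j<x+L$. Its integrand is a product of values of $u$ or $\bar u$ at these points and a factor $e^{i\lambda\xi}$. Here $\xi\in[-L,L]$ is affine in the $x_l$, with $\partial\xi/\partial x_1=\pm2$. Use $\xi$ as a variable in place of $x_1$. By Minkowski's inequality, the resulting density has $L^2$ norm at most $(C\|u\|)^j/(j-1)!$, and summation gives \eqref{eq:paley-wiener}. The operator $\cD$ multiplies the $j$th term by $j$, and $\partial_\lambda$ multiplies the density by $i\xi$. The same bound therefore holds after applying $\cD$, $\partial_\lambda$, or both.

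Let $\gamma_n$ be the rectangle whose vertical sides pass through the two zeros of $\Delta$ adjacent to $G_n$ and whose horizontal sides lie on $\im\lambda=\pm H$. On the horizontal sides, \eqref{eq:paley-wiener} gives $|\Delta-\cos L\lambda|\le C_Re^{HL}/\sqrt H$. Fix $H=H(R,L)$ so large that $|\Delta|\ge2$ there. The function $\Delta^2-1$ is real entire, has exponential type, and has only real zeros. By Hadamard's factorization, its modulus increases with $|\im\lambda|$ along vertical lines. Thus $|y|\ge1$ on every side of every $\gamma_n$.

Between consecutive zeros, $|\Delta|$ reaches $1$, while $|\Delta_\lambda|\le C_R$ on $\R$. The vertical sides are therefore separated by a distance bounded below in terms of $R$. If $F(\lambda)=\int_{-L}^LS(\xi)e^{i\lambda\xi}d\xi$, then subharmonicity of $|F|^2$ and Plancherel's theorem give
\begin{equation}\label{eq:plancherel}
 \sum_n\oint_{\gamma_n}|F|^2\,|d\lambda|
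 \le C_R\iint_{|\im\lambda|\le H+1}|F|^2\le C_R\|S\|_{L^2}^2.
\end{equation}

We may keep $\gamma_n$ fixed when applying $\cD$ to \eqref{eq:Bn}. By \eqref{eq:projector}, $\Pi_{12}=M_{12}/(2y)$ and $\Pi_{21}=M_{21}/(2y)$. Since $|y|\ge1$ and $|\Pi_{11}|\ge\frac12$, each term in the integrand of $B_n$ or $\cD B_n$ is a bounded factor times two off-diagonal entries taken from $M$, $M_\lambda$, $\cD M$, and $\cD M_\lambda$. The matrix $e^{-i\lambda LJ}$ is diagonal, so \eqref{eq:plancherel} applies to each of these entries. The Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:quadratic}
 \sum_n(|B_n|+|\cD B_n|)\le C_R\|u\|^2.
\end{equation}

It remains to prove the quartic bound for small $u$. Fix $\|u\|=1$ and replace $Q$ by $\tau Q$, with $\tau$ complex and $|\tau|\le\tau_0$. The representation \eqref{eq:paley-wiener} holds with $\|S\|_{L^2}\le C|\tau|$. Take the circles $|\lambda+\pi n/L|=\pi/(2L)$ as contours. For small $\tau_0=\tau_0(L)$, the function $y$ is uniformly close to $-i\sin L\lambda$ on these circles, and $\Pi_{11}$ is close to $1$. Estimate \eqref{eq:plancherel} holds for the circles as well. Hence \eqref{eq:Bn} defines a holomorphic map $\tau\mapsto(B_n)_n\in\ell^1$, bounded independently of $u$. This map vanishes at zero, and conjugation by $J$ shows that it is even. Cauchy's estimates give
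\[
 \sum_n|(\tau\partial_\tau-2)B_n|\le C|\tau|^4,\qquad|\tau|\le\tau_0/2.
\]
For real $\tau$, this is the second inequality in \eqref{eq:summability} for the potential $\tau u$. For potentials of norm at least $\tau_0/2$, that inequality follows from \eqref{eq:quadratic}.
\end{proof}

\subsection{The adiabatic theorem}

\begin{theorem}[Adiabatic invariance]\label{thm:adiabatic}
Let $\varsigma=-1$, let $\nu$ be a real $C^1$ function, and let $u$ be an $L^2$ solution of \eqref{eq:nls} with $\|u\|\le R$ on $[0,t]$. Then
\[
 \sum_n\bigl|e^{2\Lambda(t)}I_n(u(t))-I_n(u_0)\bigr|
 \le C_R\|u_0\|^2\Bigl(|\nu(0)|+|\nu(t)|
 +\int_0^t\bigl(|\dot\nu|+\nu^2\|u\|^2\bigr)\,d\tau\Bigr).
\]
\end{theorem}

\begin{proof}
Locally in time, a fixed contour surrounds $G_n$. By Lemma~\ref{lem:gauge}, identity \eqref{eq:identity} therefore holds for $I_n$ and $B_n$ on all of $[0,t]$. Integration gives
\begin{equation}\label{eq:integrated}
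 e^{2\Lambda(t)}I_n(u(t))-I_n(u_0)
 =\bigl[\nu e^{2\Lambda}B_n\bigr]_0^t
 +\int_0^te^{2\Lambda}\bigl(\nu^2(\cD B_n-2B_n)-\dot\nu B_n\bigr)\,d\tau.
\end{equation}
Take absolute values, sum over $n$, and use Proposition~\ref{prop:summability} together with $e^{2\Lambda}\|u\|^2=\|u_0\|^2$.
\end{proof}

\begin{corollary}\label{cor:final}
For constant $\nu>0$ and $\|u_0\|\le R$, the estimates \eqref{eq:intro-actions} and \eqref{eq:intro-final} hold for all $t\ge0$. The error $O(\nu)$ in \eqref{eq:intro-actions} cannot in general be replaced by $o(\nu)$, even for a fixed smooth datum and a fixed time.
\end{corollary}

\begin{proof}
We have $\int_0^\infty\nu^2\|u\|^2\,d\tau\le\nu R^2/2$, so Theorem~\ref{thm:adiabatic} gives \eqref{eq:intro-actions}. Combining it with \eqref{eq:birkhoff} gives \eqref{eq:intro-final}.

Fix $u_0$ and $t$, and let $u^0$ be the undamped solution. As $\nu\to0$, the right side of \eqref{eq:integrated} is $\nu(B_n(u^0(t))-B_n(u_0))+o(\nu)$. If the leading coefficient always vanished, then $\cX B_n=0$ on smooth functions. By \eqref{eq:homological}, $I_n$ would be homogeneous of degree two and hence equal to $|\hat u_n|^2$. This is impossible, since the undamped cubic equation does not conserve the moduli of the Fourier coefficients.
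\end{proof}

\begin{corollary}[Slowly varying coupling]
Let $g\in C^2[0,1]$ be positive, let $T\ge1$, and let $v$ be an $L^2$ solution of
\[
 iv_t+v_{xx}=2g(t/T)|v|^2v,\qquad\|v(0)\|\le R.
\]
The actions $\mathcal I_n(t)=g(t/T)^{-1}I_n\bigl(\sqrt{g(t/T)}\,v(t)\bigr)$ of the frozen equation satisfy
\[
 \sup_{0\le t\le T}\sum_n|\mathcal I_n(t)-\mathcal I_n(0)|\le\frac{C(g,R,L)}T.
\]
\end{corollary}

\begin{proof}
The function $u=\sqrt{g(t/T)}\,v$ solves \eqref{eq:nls} with $\nu=-g'(t/T)/(2Tg(t/T))$, and $e^{2\Lambda}=g(0)/g(t/T)$. Apply Theorem~\ref{thm:adiabatic}, using $\nu=O(T^{-1})$ and $\dot\nu=O(T^{-2})$.
\end{proof}

\end{document}
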